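\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\bz}{\mathbf z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bchi}{\bar\chi}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

\title{On the fluctuations of weakly asymmetric bridges\\ out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the corner growth dynamics on bridges of length $2N$ with an upward asymmetry of order $N^{-\alpha}$. For $\alpha\ge1/3$ we describe the fluctuations of the height for every initial bridge, at every time and at every site where they are unbounded. They are those of an explicit lattice heat equation with multiplicative noise, up to an error that is small compared with their local size. For $\alpha>1/3$ they are Gaussian, even at shocks. For $\alpha=1/3$, the KPZ fluctuations of the flat initial condition outlive the terminal time of the hydrodynamic limit, and we compute their crossover to equilibrium.
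\end{abstract}

\tableofcontents

\section{Introduction}

For the weakly asymmetric exclusion process, fluctuations are much better understood at equilibrium than around an evolving profile, especially when that profile develops shocks. This article treats the out-of-equilibrium problem on a segment with closed ends, with no assumption on the initial configuration.

The model is the following. A bridge is a map $S:\{0,\dots,2N\}\to\Z$ with $S(0)=S(2N)=0$ and steps $X_y=S(y)-S(y-1)\in\{-1,1\}$. Let $\Lambda=\{1,\dots,2N-1\}$ and $\gamma\in(0,1]$. At each site of $\Lambda$, a local minimum turns into a local maximum at rate $p=e^\gamma/(2\cosh\gamma)$, and the reverse flip has rate $1-p$. We write $S(t,y)$ for the resulting process and $(\cF_t)$ for its filtration. The initial bridge is deterministic. The main example is
\begin{equation}\label{eq:alpha}
\gamma=2\sigma(2N)^{-\alpha},\qquad \sigma>0,\quad\alpha>0 .
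\end{equation}

Labb\'e \cite{L17,L18} determined, for every $\alpha$, the scaling limit of the invariant measure, the equilibrium fluctuations and the hydrodynamic limit. When $\alpha<1$, the latter solves a Hamilton--Jacobi equation on the time scale $\ft=2N/\gamma$. Out of equilibrium, he proved that the fluctuations converge to the KPZ equation under four restrictions: $\alpha\le1/3$, the initial bridge is flat, the observation window is centred at the site $N$, and time is of order $N^{4\alpha}$ and stops short of the time $\ft$ at which the flat profile reaches equilibrium.

We first give an approximation that holds for all initial bridges and all sites, and for all times when $\alpha\ge1/3$. We then draw its consequences for $\alpha>1/3$ and for $\alpha=1/3$.

\subsection{A uniform approximation}

Put $\nu=1/(2\cosh\gamma)$, $\lambda=1-2\nu$ and $b=\sinh\gamma$, and let $\Delta$ be the discrete Laplacian. By G\"artner's transform \cite{Gar}, the mean $u$ of $Z=e^{-\gamma S}$ solves
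\begin{equation}\label{eq:u}
\partial_tu=(\nu\Delta-\lambda)u\ \text{ on }\Lambda,\qquad u(t,0)=u(t,2N)=1 .
\end{equation}
We centre the height at $m=-\gamma^{-1}\log u$. The left and right slopes of this profile, and its mobility, are defined by
\[
v^\pm(t,y)=\pm\frac1b\Big(\cosh\gamma-\frac{u(t,y\pm1)}{u(t,y)}\Big),\qquad \chi=F(v^-,v^+),
\]
where $F(a,a')=1-aa'+(a-a')\tanh\gamma$. Let $p_t(y,z)$ be the Dirichlet heat kernel of $\nu\Delta$ on $\Lambda$, and set
\[
Q(t,x;r,z)=e^{-\lambda(t-r)}p_{t-r}(x,z)\frac{u(r,z)}{u(t,x)},\qquad
V(t,x)=\int_0^t\sum_{z\in\Lambda}Q(t,x;r,z)^2\chi(r,z)\,dr .
\]
Finally, given independent Brownian motions $B(\cdot,y)$, let $h=-\gamma^{-1}\log\zeta$, where
\begin{equation}\label{eq:zeta}
d\zeta=(\nu\Delta-\lambda)\zeta\,dt+b\sqrt\chi\,\zeta\,dB\ \text{ on }\Lambda,
\end{equation}
with the same initial and boundary values as $u$.

For a family $\bz=(t_i,x_i)_{i\le k}$ of points of $(0,\infty)\times\Lambda$ and a field $f$, we write
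\[
[f]_\bz=\Big(\frac{f(t_i,x_i)}{\sqrt{V(t_i,x_i)}}\Big)_{i\le k},\qquad V_\bz=\min_iV(t_i,x_i),\qquad \delta_\bz=\max_i\big(\gamma^4t_i\wedge\gamma^3N\big).
\]
The bounded Lipschitz distance between laws on $\R^k$ is denoted by $\dBL$.

\begin{theorem}\label{th:main}
There is a universal $c>0$ with the following property. For all $A,k\ge1$ there is $C<\infty$ such that, for every $N$, every $\gamma\in(0,1]$, every initial bridge and every family $\bz$ of $k$ points with $\delta_\bz\le A$,
\[
\dBL\big([S-m]_\bz,\,[h-m]_\bz\big)\le C\,V_\bz^{-c}.
\]
The laws of these vectors with $V_\bz\ge1$ form a tight family.
\end{theorem}

Under \eqref{eq:alpha}, $\delta_\bz$ is bounded at all times if $\alpha\ge1/3$, and up to times of order $N^{4\alpha}$ otherwise. The only other requirement is that $V$ be large, which cannot be avoided since $S$ is integer valued.

The main feature of the theorem is that the error is measured on the local scale $\sqrt V$. This scale may be anywhere between $1$ and $1/\gamma$. It can be far smaller than in the bulk near the ends, at the edge of a rarefaction fan, or in an almost frozen zone, and all these cases are included.

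Convergence on the scale $1/\gamma$ goes back to Bertini and Giacomin \cite{BG}. It was extended, among other settings, to step initial data \cite{ACQ}, to open boundaries \cite{Par} and to non-integrable perturbations \cite{Yang}. These works concern data close to a constant density, or a single wedge. At fixed asymmetry, general data lead to the KPZ fixed point \cite{ACH}.

Let us also say what is not proved here. We do not treat times much larger than $N^{4\alpha}$ when $\alpha<1/3$. Our statements concern finite-dimensional marginals, whereas \cite{L17,L18} also prove tightness of the process in the flat case. The exponent $c$ is small and we have not optimised it.

\subsection{Gaussian fluctuations}

Consider the centred Gaussian field $\Gamma(t,x)=\int_0^t\sum_zQ(t,x;r,z)\sqrt{\chi(r,z)}\,dB(r,z)$, whose variance is $V$.

\begin{theorem}\label{th:gauss}
There is a universal $c>0$ such that, for every $N$, $\gamma\in(0,1]$, initial bridge and family $\bz$ of $k$ points,
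\[
\dBL\big([S-m]_\bz,\,[\Gamma]_\bz\big)\le C_k\big(V_\bz^{-c}+\delta_\bz^{1/4}\big).
\]
In particular, if \eqref{eq:alpha} holds with $\alpha>1/3$, then $(S-m)/\sqrt V$ converges to a standard Gaussian along any sequence of initial bridges, times and sites for which $N\to\infty$ and $V\to\infty$.
\end{theorem}

The threshold is sharp: for every $\alpha\le1/3$, Labb\'e's KPZ limit is a counterexample to the last assertion.

For the symmetric process, central limit theorems whose only hypothesis is a diverging variance follow from the strong Rayleigh property \cite{Lig}, which is not available with an asymmetry. Gaussian fluctuations out of equilibrium are known on the diffusive scale, which corresponds to $\alpha\ge1$, around regular profiles \cite{DPS,DG,GLM,JM,LS}. For stronger asymmetries below the KPZ threshold they are known at equilibrium \cite{GJ,L18}. In the range $\alpha\in(1/3,1)$ the hydrodynamic equation is hyperbolic, and $V$ can be computed along its characteristics.

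\begin{proposition}\label{prop:var}
Assume \eqref{eq:alpha} with $\alpha\in(1/3,1)$, and $S(0,y)=2Nm_0(y/2N)+O(1)$ uniformly in $y$. Fix $t>0$, $x\in(0,1)$ and $\xi\in\R$, and let
\[
g(y)=m_0(y)+\frac t2+\frac{(x-y)^2}{2t},\qquad y\in[0,1].
\]
Suppose that $\min g<x\wedge(1-x)$ is attained at finitely many points $y_j$, that $m_0$ is $C^2$ near each of them, and that $a_j=m_0''(y_j)>-1/t$. Let $v_j=m_0'(y_j)$, and let $(\pi_j)$ be the probability vector proportional to $e^{-v_j\xi}(1+a_jt)^{-1/2}$. Then
\[
\frac{V(t\ft,\lfloor2Nx+\xi/\gamma\rfloor)}{\sqrt\ft}\longrightarrow\sum_j\pi_j^2(1-v_j^2)\int_0^t\sqrt{\frac{1+a_jt}{4\pi(t-s)(1+a_js)}}\,ds .
\]
\end{proposition}

When the limit is positive, the fluctuations are therefore Gaussian of order $N^{(1+\alpha)/4}$. At a shock there are several minimisers, and one sees a weighted sum of the contributions of the incoming characteristics rather than their minimum. The reason is that the width $N^\alpha$ of the shock exceeds the fluctuations of its position exactly when $\alpha>1/3$.

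\subsection{KPZ fluctuations beyond the terminal time}

Let $\alpha=1/3$ and $S(0,y)=y\bmod2$. It is observed in \cite{L17,L18} that the KPZ fluctuations disappear abruptly at time $\ft$. Theorem \ref{th:main} is precise enough to follow them afterwards.

Let $\mathcal Z$ be the value at time $8\sigma^3$ and position $0$ of the solution of $\partial_t\psi=\frac12\partial_x^2\psi+\psi\dot{\mathcal W}$ started from $1$, where $\dot{\mathcal W}$ is a space-time white noise. Let $\mathcal U$ be an independent centred Gaussian process on $\R$ with covariance $2e^{-|\xi-\xi'|}$.

\begin{theorem}\label{th:terminal}
In this setting, let $t=t_N\le2\ft$ be such that $\varepsilon=e^{\gamma N-\lambda t}$ is bounded and $\varepsilon/(\varepsilon+\sqrt\gamma)\to\rho\in[0,1]$. Then, in the sense of finite-dimensional marginals in $\xi\in\R$,
\[
\frac{\exp\big(\gamma N-\gamma S(t,N+\lfloor\xi/\gamma\rfloor)\big)-2\cosh\xi}{\varepsilon+\sqrt\gamma}\ \Longrightarrow\ \rho\,\mathcal Z+(1-\rho)\,\mathcal U(\xi).
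\]
\end{theorem}

The parameter $\varepsilon$ is of order one when $t-\ft=O(N^{2/3})$. After that, the KPZ contribution to the height has size $\varepsilon N^{1/3}$. It dominates the equilibrium fluctuations, of size $N^{1/6}$, until $t-\ft\approx\gamma^{-2}\log(1/\gamma)$, when the two are present together and are independent.

\medskip

Section \ref{sec:HC} contains the evolution equations and the moment bounds. Section \ref{sec:BG} is the core of the paper: it proves a Boltzmann--Gibbs principle whose error is small compared with $V$. Theorems \ref{th:main} and \ref{th:gauss} are proved in Section \ref{sec:id}, and the explicit limits in Section \ref{sec:explicit}. The heat kernel estimates are proved in the Appendix.

\section{The discrete Hopf--Cole transform}\label{sec:HC}

We fix $A\ge1$ and call a time $t$ \emph{admissible} if $\gamma^4t\wedge\gamma^3N\le A$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $A$, on $k$ and on the order of a moment, but not on $N$, $\gamma$ or the initial bridge. The letter $c$ denotes positive universal constants. Sums over sites run over $\Lambda$, and $\bar p_t$ is the heat kernel of $\nu\Delta$ on $\Z$.

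\subsection{The evolution equations}

Inspecting the four values of $(X_y,X_{y+1})$ gives
\[
dZ=(\nu\Delta-\lambda)Z\,dt+Z(t-,y)\,dM(t,y),\qquad d\langle M(\cdot,y)\rangle_t=b^2\kappa\,dt,\qquad\kappa=F(X_y,X_{y+1}).
\]
The martingales $M(\cdot,y)$ have no common jumps. Their jumps have size $O(\gamma)$ and rate $O(\kappa)$. We work with the ratios $W=Z/u$ and $H=\zeta/u$, which have mean one and satisfy
\begin{equation}\label{eq:mild}
W(s,y)=1+\int_0^s\sum_zQ(s,y;r,z)W(r-,z)\,dM(r,z),
\end{equation}
and the same equation with $H$ in place of $W$ and $b\sqrt\chi\,dB$ in place of $dM$.

The kernel $Q$ is the transition kernel of a walk $Y$ that runs backwards in time. At time $s$ it jumps from $y$ to $y\pm1$ at rate $\nu u(s,y\pm1)/u(s,y)\in[\nu e^{-\gamma},\nu e^\gamma]$, and it is absorbed at $0$ and $2N$. The ratio of a solution of the equation in \eqref{eq:u} to $u$ is a martingale along $Y$ until absorption.

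Since $Z(y-1)=Z(y)(\cosh\gamma+bX_y)$ and $Z(y+1)=Z(y)(\cosh\gamma-bX_{y+1})$, we have
\[
v^-=\E[WX_y],\qquad v^+=\E[WX_{y+1}],
\]
so that $|v^\pm|\le1$. On $[-1,1]^2$,
\begin{equation}\label{eq:F}
F(a,a')=(1-p)(1-a)(1+a')+p(1+a)(1-a')\asymp1-aa'\asymp2-|a+a'| .
\end{equation}
Let $\varsigma\in\{-1,1\}$ be the sign of $v^-+v^+$ at the point under consideration, and put $\omega=2-\varsigma(X_y+X_{y+1})$. Then
\begin{equation}\label{eq:omega}
\E[W\omega]\asymp\chi,\qquad\kappa\lesssim\omega,\qquad|X_y-v^-|+|X_{y+1}-v^+|\lesssim\omega+\chi .
\end{equation}

\subsection{Preliminary bounds}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:Q}
Let $s$ be admissible, $0\le r<s$ and $t=s-r$.
\begin{enumerate}
\item[(a)] $\sum_zQ(s,y;r,z)\le1\wedge e^{2\gamma N-\lambda t}$. If $t\ge\gamma^{-5}\wedge N^4$, this sum is $O(e^{-c\sqrt t})$.
\item[(b)] $Q(s,y;r,z)\lesssim t^{-1/2}+(r^{-1/2}\wedge\gamma^{1/2})$.
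\item[(c)] $\sum_zQ(s,y;r,z)\chi(r,z)\lesssim\chi(s,y)$.
\end{enumerate}
\end{lemma}

Let $t_*=16N/\gamma+16\gamma^{-2}\log(1/\gamma)$. Since $\lambda\ge\gamma^2/4$, part (a) gives
\begin{equation}\label{eq:life}
\sum_zQ(s,y;r,z)\le\gamma^2e^{-\gamma^2(s-r)/8}\qquad\text{if }s-r\ge t_* .
\end{equation}
For admissible $s$ we have $s\wedge t_*\lesssim\gamma^{-4}$, so (b) yields
\begin{equation}\label{eq:overlap}
V(s,y)\lesssim\int_0^s\sum_zQ(s,y;r,z)^2dr\lesssim1+\sqrt{s\wedge t_*}\lesssim\gamma^{-2}.
\end{equation}
Theorem \ref{th:main} has content only when $V$ is large, so we may and do assume that $\gamma$ is smaller than any given constant. We set $\bchi=\chi+\gamma^2$. By \eqref{eq:overlap}, replacing $\chi$ by $\bchi$ changes $V$ by $O(1)$.

\begin{lemma}\label{lem:gronwall}
Let $T$ be admissible, $\beta>0$ and $g\in\{1,\bchi\}$. If $f\ge0$ is bounded on $[0,T]\times\Lambda$ and
\[
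f(s,y)\le g(s,y)+\beta\gamma^2\int_0^s\sum_zQ(s,y;r,z)^2f(r,z)\,dr,
\]
then $f\lesssim_\beta g$. Moreover, two independent walks from the same admissible point $(s,y)$ satisfy $\E\exp\big(\beta\gamma^2\int_0^s\one_{\{Y_r=Y'_r\in\Lambda\}}dr\big)\lesssim_\beta1$.
\end{lemma}

\begin{proof}
For each $\beta'>0$ and $\gamma$ small, Lemma \ref{lem:Q}(c), \eqref{eq:life} and $s\wedge t_*\lesssim\gamma^{-4}$ give
\[
\sum_zQ(s,y;r,z)g(r,z)\le C_{\beta'}e^{-\beta'\gamma^4(s-r)}g(s,y).
\]
Iterate the inequality for $f$. In the $n$-th term, bound one factor of each $Q^2$ by Lemma \ref{lem:Q}(b) and sum the other factors by the Chapman--Kolmogorov equation. Since
\[
\gamma^2\int_0^s\big((s-r)^{-1/2}+r^{-1/2}\big)e^{-\beta'\gamma^4(s-r)}dr\lesssim\beta'^{-1/2},
\]
this term is at most $C_{\beta'}(C\beta/\sqrt{\beta'})^ng(s,y)$, with $C$ independent of $\beta'$. For large $\beta'$ the series converges and the remainder vanishes. The exponential moment is the sum of the same series with $g=1$.
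\end{proof}

We use the following form of the Burkholder--Davis--Gundy inequality \cite{LLP}. A c\`adl\`ag square-integrable martingale $L$ started at $0$ satisfies, for $n\ge2$,
\begin{equation}\label{eq:BDG}
\E\sup_{s\le t}|L_s|^n\lesssim\E\langle L\rangle_t^{n/2}+\E\sum_{s\le t}|L_s-L_{s-}|^n .
\end{equation}
Together with Minkowski's inequality and Lemma \ref{lem:gronwall}, it shows that all moments of $H$ are bounded at admissible times. For $W$ we need a bound that keeps track of the frozen zones.

\begin{lemma}\label{lem:mom}
Let $n\ge2$ be even. At admissible times, and for $0\le j\le n$,
\[
\E(W-1)^n+\E[W^j\omega]\lesssim\bchi,\qquad\E(W(s,y)-1)^2\lesssim\gamma^2s\,\bchi(s,y).
\]
\end{lemma}

\begin{proof}
Let $f=\E(W-1)^n$. According to whether $W\in[1/2,2]$ or not, $W^j\omega\lesssim W\omega+(W-1)^n$. Hence $\E[W^j\omega]\lesssim\chi+f$ by \eqref{eq:omega}. Apply \eqref{eq:BDG} to \eqref{eq:mild}. The measure $\gamma^2Q^2dr$ has bounded mass by \eqref{eq:overlap}, so Jensen's inequality gives
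\[
f(s,y)\lesssim\gamma^2\int_0^s\sum_zQ^2\,\E[W^n\kappa]\,dr\lesssim\gamma^2\int_0^s\sum_zQ^2(\bchi+f)\,dr .
\]
Lemma \ref{lem:gronwall}, applied to $f+\bchi$, proves the first bound. The second follows from the same display, $Q\le1$ and Lemma \ref{lem:Q}(c).
\end{proof}

\section{The Boltzmann--Gibbs principle}\label{sec:BG}

Fix an admissible $T$ and $x\in\Lambda$. Write $w_s(y)=Q(T,x;s,y)$ and $V=V(T,x)$, and assume that $V$ is larger than a suitable constant.

\begin{proposition}\label{prop:BG}
For every deterministic measurable $\theta:[0,T]\times\Lambda\to[-1,1]$,
\[
\E\Big|\int_0^T\sum_y\theta\,w_s(y)^2\,W^2(\kappa-\chi)(s,y)\,ds\Big|\lesssim V^{1-c}.
\]
\end{proposition}

Introduce the centred fields $G^-=W(X_y-v^-)$ and $G^+=W(X_{y+1}-v^+)$. They are gradients of $W$:
\begin{equation}\label{eq:G}
G^\pm(y)=\mp\frac{u(y\pm1)}{b\,u(y)}\big(W(y\pm1)-W(y)\big).
\end{equation}
Since $F$ is affine in each variable, $W^2(\kappa-\chi)=G+R$, where
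\[
G=(\tanh\gamma-v^+)G^--(\tanh\gamma+v^-)G^+,\qquad R=(W-1)G-G^-G^+ .
\]
By \eqref{eq:omega} and Lemma \ref{lem:mom},
\begin{equation}\label{eq:R2}
\E(G^\pm)^2+\E R^2\lesssim\bchi .
\end{equation}

\subsection{Decorrelation of neighbouring steps}

We use Sch\"utz's duality \cite{Sch}, together with Liggett's classical comparison with independent particles. Duality was used to control such quadratic variations in \cite{CGST}.

\begin{lemma}\label{lem:two}
If $1\le s\le\gamma^{-1/4}\wedge N$, then $|\E[G^-G^+](s,y)|\lesssim s^{-1/8}\bchi(s,y)$.
\end{lemma}

\begin{proof}
It suffices to prove the two bounds $O(\bchi^2)$ and $O(s^{-1/4})$, and to take their geometric mean.

\emph{First bound.} Let $\eta_j=\one_{\{X_j=1\}}$ and $D_j=e^{\gamma j}Z(j-1)\eta_j$ for $1\le j\le2N$. A flip at $z$ modifies only $D_z$ and $D_{z+1}$, and leaves their product unchanged. Its generator maps $D_z$ to $(1-p)(D_{z+1}-D_z)$ and $D_{z+1}$ to $p(D_z-D_{z+1})$. Thus $g(j)=\E D_j$ and $\E[D_jD_l]$, $j<l$, solve the backward equations of the exclusion process with one and two particles. Let $\mathcal L_2$ be the two-particle generator. Then $(\partial_s-\mathcal L_2)(g\otimes g)(j,l)$ vanishes unless $l=j+1$, in which case it equals
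\[
(1-p)g(l)^2+pg(j)^2-g(j)g(l)\ge-\lambda g(j)g(l).
\]
The maximum principle gives $\E[D_jD_l]\le e^{\lambda s}g(j)g(l)$. With $\rho_\pm=(1+v^\pm)/2$, this implies
\begin{equation}\label{eq:neg}
\E[W(y)^2\eta_y\eta_{y+1}]\le e^{\lambda s}\rho_-\rho_+ .
\end{equation}
By the reflection $y\mapsto2N-y$ we may assume $\varsigma=-1$. Then $\rho_\pm\lesssim\chi$ and $\eta_y+\eta_{y+1}\le\omega$. Expand $G^-G^+=4W^2(\eta_y-\rho_-)(\eta_{y+1}-\rho_+)$. By \eqref{eq:neg} and Lemma \ref{lem:mom}, each of the four terms has mean $O(\bchi^2)$.

\emph{Second bound.} By Lemma \ref{lem:mom}, $\E[G^-G^+]=\Cov(X_y,X_{y+1})+O(\gamma\sqrt s)$. Realise the dynamics by resampling each corner at rate one, as a maximum with probability $p$. The pair $(X_y,X_{y+1})$ at time $s$ depends on $O(s^2)$ updates on average. We may therefore replace $p$ by $1/2$ at a cost $O(\gamma s^2)=O(s^{-2})$.

In the symmetric process, each update exchanges two neighbouring steps with probability $1/2$. The duality argument above with $\gamma=0$ shows that $\Cov(X_y,X_{y+1})\le0$. Trace the steps $j$ and $j+1$ backwards from time $s$. Their distance is dominated by a simple random walk, so with probability $1-O(s^{-1/2})$ some update involves both of them. Reversing the outcome of the first such update exchanges these two steps and no others. Hence the transposition $(j,j+1)$ changes the law at time $s$ by $O(s^{-1/2})$ in total variation.

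Take a block of $\ell=\lceil s^{1/4}\rceil+1$ consecutive steps containing $y$ and $y+1$. All covariances between distinct steps of the block equal $\Cov(X_y,X_{y+1})+O(\ell s^{-1/2})$. The variance of their sum is non-negative, so $\Cov(X_y,X_{y+1})\ge-C(\ell^{-1}+\ell s^{-1/2})$.
\end{proof}

\subsection{The key lemmas}

For $r<T$ and $z\in\Lambda$, let $\varphi(s,y)=Q(s,y;r,z)$, extended by $0$ at $y\in\{0,2N\}$. Put
\[
|\nabla\varphi|(s,y)=\sum_\pm|\varphi(s,y\pm1)-\varphi(s,y)|,\qquad\varphi^*(s,y)=\max_{|y'-y|\le1}\varphi(s,y').
\]
The first inequality below is a discrete Tanaka formula. It requires no regularity of the profile, and this is what allows shocks to be treated.

\begin{lemma}\label{lem:tanaka}
We have
\[
\int_r^T\sum_yw_s^2|\nabla\varphi|\,ds\lesssim w_r(z),\qquad\int_r^T\sum_yw_s\frac{|\nabla\varphi|^2}{\varphi^*}\,ds\lesssim w_r(z)\log\frac1{w_r(z)} .
\]
\end{lemma}

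\begin{proof}
Let $Y,Y'$ be independent walks from $(T,x)$. As $s$ decreases, $\varphi(s,Y_s)$ is a martingale that starts at $w_r(z)$ and ends at $\one_{\{Y_r=z\}}$. Hence $|\varphi(s,Y_s)-\varphi(s,Y'_s)|$ is a submartingale with final mean at most $2w_r(z)$. When $Y_s=Y'_s=y\in\Lambda$ it vanishes, and its compensator grows at rate at least $c|\nabla\varphi|(s,y)$. This event has probability $w_s(y)^2$, which proves the first bound.

For the second bound, apply Dynkin's formula to $\varphi\log\varphi$ along $Y$, and use $a'\log(a'/a)-a'+a\ge(a'-a)^2/(2(a\vee a'))$.
\end{proof}

Let $\tau(s)=(T-s)^{1/20}$ and
\[
\mathcal V(s,y)=\int_0^{(s-\tau(s))_+}\sum_z|\nabla\varphi|^2(s,y)\,\bchi(r,z)\,dr,
\]
where $\varphi$ is attached to the integration point $(r,z)$.

\begin{lemma}\label{lem:key}
We have $\int_0^{T-V}\sum_yw_s(y)^2\,\mathcal V(s,y)\,ds\lesssim V^{1-c}$.
\end{lemma}

\begin{proof}
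By Fubini's theorem, the integral is at most $\int_0^{T-V}\sum_z\bchi(r,z)J(r,z)\,dr$, where $J(r,z)$ is the integral of $\sum_yw_s^2|\nabla\varphi|^2$ over the times $s\le T$ with $s-r\ge\tau(s)$. Put $t=T-r\ge V$.

Lemma \ref{lem:tanaka} always gives $J\lesssim w_r(z)$. The walk has bounded rates, so the sites with $w_r(z)\le t^{-4}$ carry a total mass $O(t^{-2})$. They contribute $O(1)$. It remains to show that
\begin{equation}\label{eq:J}
J(r,z)\lesssim V^{-c}w_r(z)^2\qquad\text{if }w_r(z)>t^{-4}.
\end{equation}
In this case $t\le\gamma^{-5}\wedge N^4$ by Lemma \ref{lem:Q}(a). Additive errors $O(e^{-t^c})$ are negligible and will be omitted. We write $d(y)=y\wedge(2N-y)$ and use the Harnack inequality of Lemma \ref{lem:harnack} in the Appendix.

\emph{Times with $T-s\ge t^{1/100}$.} Here $s-r\ge n:=t^{1/2000}$, and Lemma \ref{lem:harnack} applies to both $w_s$ and $\varphi(s,\cdot)$. Let $\ell=\lfloor n^{2/5}\rfloor$. For each $y$ there are $\ell$ sites $y'$ within distance $\ell$ such that $d(y')\ge d(y)/2$. At each of them, $w_s(y)\varphi^*(s,y)\lesssim w_s(y')\varphi(s,y')$. Since $\sum_{y'}w_s(y')\varphi(s,y')=w_r(z)$, we get $w_s\varphi^*\lesssim w_r(z)/\ell$. By the second part of Lemma \ref{lem:tanaka}, these times contribute $O(\ell^{-1}w_r(z)^2\log t)$.

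\emph{Times with $T-s<t^{1/100}$.} We may restrict to $|y-x|\le t^{1/50}$. For these sites, Lemma \ref{lem:harnack} with $n=t^{1/10}$ gives
\[
\frac{\varphi(s,y)}{d(y)}\asymp\frac{\varphi(s,x)}{d(x)},\qquad|\nabla\varphi|(s,y)\lesssim\Big(\frac1{d(y)}+t^{-1/25}\Big)\varphi(s,y)\lesssim\Big(\frac1{d(x)}+t^{-1/50}\Big)\varphi(s,x).
\]
Moreover $\sum_{|y-x|\le t^{1/50}}w_s(y)d(y)\gtrsim d(x)$. This is clear if $d(x)\ge2t^{1/50}$. Otherwise only one end is within reach, and it holds because the drift of $Y$ is $O(\gamma)$. Consequently
\[
w_r(z)=\sum_yw_s(y)\varphi(s,y)\gtrsim\varphi(s,x).
\]
By the first part of Lemma \ref{lem:tanaka}, these times contribute $O\big((d(x)^{-1}+t^{-1/50})w_r(z)^2\big)$. Lemma \ref{lem:wall} gives $d(x)\gtrsim\sqrt V$, and \eqref{eq:J} follows.
\end{proof}

\subsection{Proof of the principle}

\paragraph{Step 1: Reduction to good times.}
Let $\mathcal S$ be the set of $s$ such that $V\le T-s\le\gamma^{-5}\wedge N^4$ and $s\ge\tau(s)$. The integral of $\sum_yw_s^2$ over the other times is $O(\sqrt V)$, by Lemma \ref{lem:Q}. Indeed, the times with $T-s<V$ give $O(\sqrt V)$, and those with $T-s>\gamma^{-5}\wedge N^4$ give $O(1)$. The remaining ones satisfy $s\le T^{1/20}$ and $w_s\lesssim T^{-1/10}$.

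We may thus assume that $\theta$ vanishes outside $\mathcal S$. On $\mathcal S$,
\begin{equation}\label{eq:good}
V^{1/20}\le\tau(s)\le\gamma^{-1/4}\wedge N,\qquad\tau(s)\sum_yw_s(y)^2\lesssim1 .
\end{equation}

\paragraph{Step 2: The linear term.}
By \eqref{eq:G}, \eqref{eq:mild} and Fubini's theorem,
\[
\int_0^T\sum_y\theta w_s^2G\,ds=\frac1b\int_0^T\sum_zf(r,z)W(r-,z)\,dM(r,z),
\]
where $f$ is deterministic and $|f(r,z)|\lesssim\int_r^T\sum_yw_s^2|\nabla\varphi|\,ds\lesssim w_r(z)$ by Lemma \ref{lem:tanaka}. Since $\E[W^2\kappa]\lesssim\bchi$, the second moment of this term is $O(V)$.

\paragraph{Step 3: Time averaging.}
Let $L_s=\sum_y\theta w_s^2\big(R-\E[R\mid\cF_{s-\tau(s)}]\big)$. For $s<s'$, the variables $L_s$ and $L_{s'}$ are orthogonal unless $s'-s<\tau(s')$. As $\tau$ is decreasing, \eqref{eq:R2} and \eqref{eq:good} give
\[
\E\Big(\int_0^TL_s\,ds\Big)^2\lesssim\int_{\mathcal S}\tau(s)\,\E L_s^2\,ds\lesssim\int_{\mathcal S}\tau(s)\Big(\sum_yw_s^2\Big)\sum_yw_s^2\bchi\,ds\lesssim V .
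\]

\paragraph{Step 4: The conditional expectation.}
Fix $s\in\mathcal S$ and $y$, and let $\tau=\tau(s)$. Denote by a tilde the conditional expectation given $\cF_{s-\tau}$, and by a prime the quantities attached to the process restarted from $S(s-\tau,\cdot)$. Then
\[
\tilde R=(\tilde W-1)\tilde G-\tilde G^-\tilde G^++\Cov(W,G\mid\cF_{s-\tau})-\Cov(G^-,G^+\mid\cF_{s-\tau}).
\]
By \eqref{eq:G} and \eqref{eq:mild}, $\E(\tilde G^\pm)^2\lesssim\mathcal V$. Also $\E(\tilde W-1)^2\lesssim\bchi$. So the first two terms are $O(\sqrt{\bchi\mathcal V}+\mathcal V)$ in $L^1$.

For the covariances, write
\[
W=\tilde WW',\qquad G^\pm=\tilde W\big(G'^\pm+(v'^\pm-v^\pm)W'\big).
\]
Lemma \ref{lem:two}, the second bound of Lemma \ref{lem:mom} and \eqref{eq:R2} hold for every initial bridge, hence for the restarted process. They bound both covariances by a constant times $(\tau^{-1/8}+\gamma\sqrt\tau)\tilde W^2\bchi'$. By \eqref{eq:F},
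\[
\tilde W\chi'\lesssim\tilde W\big(2-\varsigma(v'^-+v'^+)\big)=\E[W\omega\mid\cF_{s-\tau}].
\]
Since $\tilde W^2\le2\tilde W+(\tilde W-1)^2$, it follows that $\E[\tilde W^2\bchi']\lesssim\bchi$. Altogether,
\[
\E|\tilde R|\lesssim\sqrt{\bchi\mathcal V}+\mathcal V+V^{-1/160}\bchi .
\]
Multiply by $w_s^2$, sum over $y$ and integrate over $\mathcal S$. By Lemma \ref{lem:key} and the Cauchy--Schwarz inequality, the result is $O(V^{1-c})$. This proves Proposition \ref{prop:BG}. \qed

\section{Identification of the fluctuations}\label{sec:id}

Fix $\bz=(t_i,x_i)_{i\le k}$ with $\delta_\bz\le A$ and $V_\bz$ large. Write $V_i=V(t_i,x_i)$ and $w^i_s(y)=Q(t_i,x_i;s,y)\one_{\{s\le t_i\}}$. We take $B$ independent of $S$. With $\chi=0$ at the two ends, the Feynman--Kac formula reads
\[
H(t,x)=\E^Y\big[\mathcal E_{0,t}\big],\qquad\mathcal E_{r,t}=\exp\Big(b\int_r^t\sqrt{\chi(s,Y_s)}\,dB(s,Y_s)-\frac{b^2}2\int_r^t\chi(s,Y_s)\,ds\Big),
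\]
where $\E^Y$ averages over the walk started from $(t,x)$.

\subsection{Exchanging the noises}

\begin{proposition}\label{prop:exchange}
We have $\dBL\big([(W-1)/\gamma]_\bz,[(H-1)/\gamma]_\bz\big)\lesssim V_\bz^{-c}$.
\end{proposition}

\begin{proof}
By mollification, it suffices to compare the expectations of a function $\Phi$ whose derivatives of order at most three are bounded by one. We use Lindeberg's method on blocks of time.

\emph{Step 1: Choice of the blocks.} For two independent walks from $(t_i,x_i)$, put
\[
I_{r,s}=\int_r^s\bchi(r',Y_{r'})\one_{\{Y_{r'}=Y'_{r'}\in\Lambda\}}\,dr',\qquad\Theta^i(s,y)=\E\big[e^{6b^2I_{s,t_i}}\mid Y_s=Y'_s=y\big]\ge1 .
\]
By Jensen's inequality,
\[
\int_0^{t_i}\sum_y(w^i_s)^2\bchi\,(\Theta^i)^2ds\le\E\int_0^{t_i}e^{12b^2I_{s,t_i}}\,dI_{0,s}=\E\int_0^{t_i}e^{12b^2I_{0,s}}\,dI_{0,s}\lesssim V_i .
\]
The two pathwise integrals are both equal to $(e^{12b^2I_{0,t_i}}-1)/(12b^2)$. The last bound follows from the Markov property at time $s$ and Lemma \ref{lem:gronwall}. Hence the measure
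\[
\mu(ds)=\sum_iV_i^{-1}\sum_y(w^i_s)^2\bchi\,\Theta^i\,ds
\]
has bounded mass. Call $[(t_i-t_*)_+,t_i]$ the $i$-th window; its length is $O(\gamma^{-4})$. By \eqref{eq:life} and the Cauchy--Schwarz inequality, the complement of the windows has $\mu$-measure $O(V_\bz^{-1/2})$.

Given $n\ge1$, divide $[0,\max t_i]$ into $O(n)$ blocks $[s_j,s_{j+1}]$ of measure $\mu_j\le1/n$. We require that the endpoints of the windows be among the $s_j$, and that the blocks inside a window have length at most $\gamma^{-4}/n$.

Let $H^j$ be equal to $W$ up to time $s_j$, and follow the equation of $H$ afterwards. These fields interpolate between $H$ and $W$. Their moments are bounded, by \eqref{eq:BDG} and Lemmas \ref{lem:gronwall} and \ref{lem:mom}.

\emph{Step 2: One block.} We compare $H^j$ and $H^{j+1}$, conditionally on the increments of $B$ after $s_{j+1}$. For $s$ in the block and $t_i\ge s_{j+1}$, set
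\[
K^i_s(y)=\E^Y\big[\mathcal E_{s_{j+1},t_i}\one_{\{Y_s=y\}}\big],
\]
and set $K^i=0$ for the other indices. These weights are now fixed, and they are independent of $W$ and $H^j$ on the block. H\"older's inequality over the six pairs among four walks gives
\begin{equation}\label{eq:K}
\E\big(K^i_s(y)/w^i_s(y)\big)^4\le\Theta^i(s,y).
\end{equation}
By the mild formula on the block, $[(H^{j+1}-1)/\gamma]_\bz$ and $[(H^j-1)/\gamma]_\bz$ are the final values of two martingales with a common initial value $O_0$. Their $i$-th coordinates have differentials
\[
\frac1{\gamma\sqrt{V_i}}\sum_yK^i_sW(s-,y)\,dM(s,y)\qquad\text{and}\qquad\frac b{\gamma\sqrt{V_i}}\sum_yK^i_sH^j\sqrt\chi\,dB(s,y).
\]
Their brackets over the block are the matrices $\mathsf A(W^2\kappa)$ and $\mathsf A((H^j)^2\chi)$, where
\[
\mathsf A(f)_{ii'}=\frac{b^2}{\gamma^2\sqrt{V_iV_{i'}}}\int_{s_j}^{s_{j+1}}\sum_yK^i_sK^{i'}_sf\,ds .
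\]
On the set where $K^i\le nw^i$ and $K^{i'}\le nw^{i'}$, we have
\[
\frac{K^iK^{i'}}{\sqrt{V_iV_{i'}}}\le n^2\Big(\frac{(w^i)^2}{V_i}+\frac{(w^{i'})^2}{V_{i'}}\Big),
\]
so Proposition \ref{prop:BG} applies there. On the complement we use \eqref{eq:K} and Lemma \ref{lem:mom}. This gives
\[
e_j:=\E\big|\mathsf A(W^2\kappa)-\mathsf A(W^2\chi)\big|\lesssim n^2V_\bz^{-c}+\mu_j/n .
\]
Next, on a block inside a window, the mild formula and Lemma \ref{lem:Q}(b) give $\E(W-H^j)^2\lesssim\gamma^2\sqrt{s_{j+1}-s_j}\le n^{-1/2}$. Therefore
\[
e_j':=\E\big|\mathsf A(W^2\chi)-\mathsf A((H^j)^2\chi)\big|\lesssim\mu_jn^{-1/4}.
\]
On the other blocks, $e_j'\lesssim\mu_j$.

Apply It\^o's formula to $\Phi$ along both martingales. The third-order jump remainder has mean $O(V_\bz^{-1/2}\mu_j)$, by \eqref{eq:K} and $\E[W^3\kappa]\lesssim\bchi$. In the second-order term we replace the Hessian of $\Phi$ by its value at $O_0$. By Doob's inequality, the oscillation of either martingale is $O(\mu_j^{1/2})$ in $L^2$. By \eqref{eq:K} and Minkowski's inequality, $\mathsf A(W^2\chi)$ and $\mathsf A((H^j)^2\chi)$ are $O(\mu_j)$ in $L^2$. The Hessian is bounded and Lipschitz, so this replacement costs $O(\mu_j^{3/2}+e_j)$. The two expectations of $\Phi$ thus differ by
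\[
O\big(e_j+e_j'+\mu_j^{3/2}+V_\bz^{-1/2}\mu_j\big).
\]

\emph{Step 3: Summation.} The sum over the blocks is $O(n^3V_\bz^{-c}+n^{-1/4}+V_\bz^{-1/2})$. Take $n=V_\bz^{c/4}$.
\end{proof}

\subsection{Back to the height}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check that, at admissible times,
\begin{equation}\label{eq:lower}
\P\big(H(t,x)<\eta\big)\lesssim\eta,\qquad\eta\in(0,1).
\end{equation}
The argument is Talagrand's, as used for polymers in \cite{CH}. Let $\mathcal O$ be the mean of $b^2\int_0^t\chi(s,Y_s)\one_{\{Y_s=Y'_s\}}ds$ for two independent walks, each weighted by $\mathcal E_{0,t}/H$. Lemma \ref{lem:gronwall} bounds $\E H^2$ and $\E[H^2\mathcal O]$. By the Paley--Zygmund inequality, the event $\{H\ge1/2,\ \mathcal O\le C\}$ has probability bounded below for $C$ large. By Jensen's inequality, a Cameron--Martin shift of norm $a$ from a point of this event leaves $H\ge\frac12e^{-a\sqrt C}$. Gaussian isoperimetry then gives a Gaussian lower tail for $\log H$, hence \eqref{eq:lower}.

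Let $\epsilon_i=\gamma\sqrt{V_i}\lesssim1$. The $i$-th coordinate of $[S-m]_\bz$ is the image of that of $[(W-1)/\gamma]_\bz$ under $a\mapsto-\epsilon_i^{-1}\log(1+\epsilon_ia)$, and likewise for $h$ and $H$. Replacing $\log$ by $\log(\eta\vee\cdot)$ makes this map $\eta^{-1}$-Lipschitz. By \eqref{eq:lower} and Proposition \ref{prop:exchange}, the replacement has an effect with probability $O(\eta+\eta^{-1}V_\bz^{-c})$, for $H$ and for $W$. The distance in the theorem is therefore $O(\eta+\eta^{-1}V_\bz^{-c})$, and we take $\eta=V_\bz^{-c/2}$.

Tightness follows from these lower tails and from $\E(H-1)^2+\E(W-1)^2\lesssim\gamma^2V$ for $V\ge1$. The case of $\gamma$ bounded below, excluded in Section \ref{sec:HC}, is immediate since $N\wedge t$ is then bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
We may assume that $\delta_\bz\le1$ and that $V_\bz$ is large. By \eqref{eq:overlap}, $\gamma\lesssim V_\bz^{-1/2}$, and up to time $\max t_i$,
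\[
\|H-1\|_2\lesssim\gamma\sqrt V\lesssim\epsilon:=\delta_\bz^{1/4}+V_\bz^{-1/5}.
\]
The mild formula for $H$ then gives $\|H-1-b\Gamma\|_2\lesssim\epsilon\gamma\sqrt V$. On $\{H\ge1/2\}$, which has probability $1-O(\epsilon^2)$, we have $|\log H-(H-1)|\lesssim(H-1)^2$, and this has mean $O(\epsilon\gamma\sqrt V)$. Hence $\dBL([h-m]_\bz,[-\Gamma]_\bz)\lesssim\epsilon$. Theorem \ref{th:main} and the symmetry of $\Gamma$ conclude the proof.
\end{proof}

\section{Explicit limits}\label{sec:explicit}

\subsection{The variance along characteristics}

\begin{proof}[Proof of Proposition \ref{prop:var}]
For $0<s\le t$, the value $u(s\ft,z)$ is the sum of $e^{-\lambda s\ft}\sum_{z'}p_{s\ft}(z,z')u(0,z')$ and of a boundary term that is at most $e^{-\gamma z}+e^{-\gamma(2N-z)}$. Since $\gamma^4\ft\to0$, the saddle-point estimate for $\bar p$ gives, uniformly in $|l|\le2N$,
\[
e^{-\lambda s\ft}\bar p_{s\ft}(l)=\frac{1+o(1)}{\sqrt{2\pi s\ft}}\exp\Big(-2N\gamma\Big(\frac s2+\frac{(l/2N)^2}{2s}\Big)\Big),\qquad\frac{\bar p_{s\ft}(l+1)}{\bar p_{s\ft}(l)}=1-\frac l{s\ft}+o(\gamma).
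\]
Between sites at distance of order $N$ from the ends, replacing $p$ by $\bar p$ causes a relative error that is exponentially small in $\gamma N$.

The minimisers $y_j$ lie in $(0,1)$, and $x=y_j+v_jt$. Let $y_j(s)=y_j+v_js$. For $s<t$, the function
\[
y\mapsto m_0(y)+\frac s2+\frac{(y_j(s)-y)^2}{2s}
\]
has $y_j$ as its only minimiser, because a broken path to $(t,x)$ cannot be optimal. Its minimum is $\min g-(t-s)(1+v_j^2)/2$, which is less than $y_j(s)\wedge(1-y_j(s))$. The boundary term is therefore exponentially negligible near the characteristic.

Laplace's method now gives the following at $z=\lfloor2Ny_j(s)+\xi'\sqrt\ft\rfloor$, locally uniformly in $\xi'$. First, $v^\pm(s\ft,z)\to v_j$, so that $\chi\to1-v_j^2$. Second, $\sqrt\ft\,Q(t\ft,\lfloor2Nx+\xi/\gamma\rfloor;s\ft,z)$ converges to $\pi_j$ times the centred Gaussian density at $\xi'$ with variance $(t-s)(1+a_js)/(1+a_jt)$.

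These limits have total mass one, and $\sqrt\ft\,Q\lesssim(t-s)^{-1/2}+s^{-1/2}$ by Lemma \ref{lem:Q}(b). Dominated convergence gives the result.
\end{proof}

\subsection{The terminal time}

\begin{proof}[Proof of Theorem \ref{th:terminal}]
Put $x=N+\lfloor\xi/\gamma\rfloor$, $u_L(y)=e^{-\gamma y}$ and $u_R(y)=e^{-\gamma(2N-y)}$. Write
\[
u(s,y)=\frac{u_L(y)+u_R(y)}{1+e^{-2\gamma N}}+e^{-\lambda s}f(s,y).
\]
Then $f$ solves $\partial_sf=\nu\Delta f$ with zero boundary values. It is bounded and $O(\gamma)$-Lipschitz at time $0$, hence at all times. For $\sqrt N\le s\le2\ft$ and $|y-N|\le N/2$, we have $f=1+o(1)$ and its gradient is $o(\gamma)$. In particular,
\begin{equation}\label{eq:mean}
e^{\gamma N}u(t,x)=2\cosh\xi+\varepsilon(1+o(1))+O(\gamma).
\end{equation}
The functions $u\,(2\pm(v^-+v^+))$ are linear in $u$, and they vanish for $u_R$ and $u_L$ respectively. So \eqref{eq:F} gives $u^2\chi\lesssim(u_L+e^{-\lambda s})(u_R+e^{-\lambda s})$.

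With $\tau=t-s$, we have
\[
e^{\gamma N}(\zeta-u)(t,x)=b\int_0^t\sum_ye^{\gamma N-\lambda\tau}p_\tau(x,y)\,\big(u\sqrt\chi\,H\big)(s,y)\,dB(s,y).
\]
Exponential tilting gives $\sum_l\bar p_\tau(l)^2e^{\pm\gamma l}\lesssim\tau^{-1/2}e^{2\lambda\tau/3}$. As $\E H^2\lesssim1$, the variance contributed per unit time is
\begin{equation}\label{eq:density}
O\big(\gamma^2\tau^{-1/2}(e^{-\lambda\tau/3}+\varepsilon^2)\big),
\end{equation}
and the total variance is $O(\gamma+\varepsilon^2)$. For $\eta>0$, consider the regions
\[
\mathcal B=\{\eta\ft\le s\le(1-\eta)\ft,\ |y-N|\le\sqrt\ft/\eta\},\qquad\mathcal C=\{\tau\le\gamma^{-2}/\eta,\ |y-N|\le\gamma^{-1}/\eta\}.
\]
If $\rho>0$ then $t/\ft\to1$. By \eqref{eq:density} and the Gaussian decay of $\bar p$, the integral outside $\mathcal B\cup\mathcal C$ is $o(\varepsilon+\sqrt\gamma)$ in $L^2$, as $N\to\infty$ and then $\eta\to0$. The integral over $\mathcal B$ is negligible if $\rho=0$, and that over $\mathcal C$ is negligible if $\rho=1$.

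\emph{The region $\mathcal B$, for $\rho>0$.} Here $u=(1+o(1))e^{-\lambda s}$ and $\chi=1+o(1)$. Let $H^\flat$ solve $dH^\flat=\nu\Delta H^\flat ds+bH^\flat dB$ on $\Z$, started from $1$. Compare the chaos expansions of $H$ and $H^\flat$ term by term. The kernels are asymptotically equal in $L^2$, and the tails of both series are uniformly small by the proof of Lemma \ref{lem:gronwall}. Thus $H-H^\flat\to0$ in $L^2$, uniformly on $\mathcal B$. The contribution of $\mathcal B$ is therefore $\varepsilon(H^\flat(t,N)-1+o(1))$, whatever $\xi$ is. Since $\gamma^4t\to8\sigma^3$, the local limit theorem applied to the chaos kernels gives $H^\flat(t,N)\Rightarrow\mathcal Z$; this is the usual weak-disorder limit, see \cite{CSZ}.

\emph{The region $\mathcal C$, for $\rho<1$.} Here $\varepsilon=O(\sqrt\gamma)$, so the variance bound above shows that $H\to1$ in $L^2$ on $\mathcal C$. Also $u^2\chi=(4+o(1))e^{-2\gamma N}$ there. The contribution of $\mathcal C$ is asymptotically Gaussian and independent of the noise before time $(1-\eta)\ft$. Its covariance is asymptotic to
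\[
4\gamma^2\int_0^\infty e^{-2\lambda\tau}\bar p_{2\tau}(x-x')\,d\tau\sim2\gamma\,e^{-|\xi-\xi'|}.
\]

With \eqref{eq:mean}, this proves the stated convergence for $\zeta$ in place of $Z$. The same computations give $\gamma\sqrt{V(t,x)}\asymp\varepsilon+\sqrt\gamma$. Hence $V\to\infty$, and Proposition \ref{prop:exchange} transfers the limit to $Z$.
\end{proof}

\section{Appendix: discrete heat kernel estimates}

We have $e^{-\gamma N}\le u\le e^{\gamma N}$, and $\log u$ is $\gamma$-Lipschitz in space. By \eqref{eq:u}, it is also $\gamma$-Lipschitz in time.

\begin{proof}[Proof of Lemma \ref{lem:Q}]
(a) The first bound is immediate. Let $t\ge\gamma^{-5}$. Since $t\wedge t_*\lesssim\gamma^{-4}$, either $t$ is bounded or $t\ge t_*$, and in the latter case \eqref{eq:life} applies. For $t\ge N^4$, use $\sum_zp_t(y,z)\lesssim e^{-ct/N^2}$.

(b) A continuous-time nearest-neighbour walk with total jump rate $a$ has point probabilities $O((at)^{-1/2})$ at time $t$. If its mean is an integer, the probability of that value is at least $c(1+at)^{-1/2}$. Exponential tilting does not change the bridges of the walk with kernel $\bar p$, and it can only increase the jump rate. Tilting so that the endpoint is the mean, we obtain
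\begin{equation}\label{eq:bridge}
\frac{\bar p_t(y-z)\,\bar p_r(z-z')}{\bar p_{t+r}(y-z')}\lesssim t^{-1/2}+r^{-1/2},\qquad e^{-\lambda t}\bar p_t(l)e^{\pm\gamma l}\lesssim t^{-1/2}.
\end{equation}
Consider the following solution on $\Z$ of the equation in \eqref{eq:u}:
\[
U(s,y)=e^{-\lambda s}\sum_{z'\in\Lambda}\bar p_s(y-z')u(0,z')+e^{-\gamma y}+e^{-\gamma(2N-y)} .
\]
We have $u(0,z')\le e^{\gamma z'}\wedge e^{\gamma(2N-z')}$, and these exponentials are stationary solutions. So the first term is at most $1$ at $y=0$ and $y=2N$. By the maximum principle, each of the three terms is at most $u$ on $\{0,\dots,2N\}$, and their sum is at least $u$. Therefore
\[
Q(s,y;r,z)\le3e^{-\lambda t}\bar p_t(y-z)\frac{U(r,z)}{U(s,y)},
\]
which is three times a convex combination of the quantities in \eqref{eq:bridge}. This gives $Q\lesssim t^{-1/2}+r^{-1/2}$.

For $t\le1/\gamma$, the Lipschitz bounds on $\log u$ give
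\begin{equation}\label{eq:short}
Q(s,y;r,z)\lesssim\bar p_t(y-z)e^{\gamma|y-z|}\lesssim t^{-1/2}.
\end{equation}
By the Chapman--Kolmogorov equation, $Q\lesssim\gamma^{1/2}$ for larger $t$.

(c) Set $u(s,-1)=2\cosh\gamma-u(s,1)$ and $u(s,2N+1)=2\cosh\gamma-u(s,2N-1)$. These values lie in $[e^{-\gamma},e^\gamma]$, and the equation in \eqref{eq:u} now holds at $0$ and $2N$ as well. Hence $u(s,\cdot\pm1)$ solve it on $\Lambda$. It follows that $v^\pm(s,Y_s)$, stopped at the absorption time, are martingales with values in $[-1,1]$. So $2-|v^-+v^+|$ is a non-negative supermartingale, and \eqref{eq:F} concludes.
\end{proof}

Recall that $d(y)=y\wedge(2N-y)$.

\begin{lemma}\label{lem:harnack}
Let $n\le\gamma^{-1/2}\wedge N$ be large and $s-r\ge n$. Let $f$ be $Q(s,\cdot\,;r,\cdot)$ viewed as a function of either site, the other being fixed, and extended by $0$ at both ends. For $y\in\Lambda$ and $|y'-y|=1$,
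\[
f(y')=\big(1+O(n^{-2/5})\big)\frac{d(y')}{d(y)}f(y)+O(e^{-n^c}).
\]
Consequently $f(y')\lesssim\frac{d(y')}{d(y)}f(y)+e^{-n^c}$ whenever $|y'-y|\le n^{2/5}$.
\end{lemma}

\begin{proof}
We use the Bessel identity $\bar p_n(l-1)-\bar p_n(l+1)=l\,\bar p_n(l)/(\nu n)$. Since $\bar p_n$ decreases on the non-negative integers, it gives $\bar p_n(l+1)/\bar p_n(l)=1+O(n^{-2/5})$ for $0\le l\le2n^{3/5}$. It also expresses the Dirichlet kernel of the half-line as
\[
p^+_n(y,z)=\bar p_n(y-z)-\bar p_n(y+z)=\frac1{\nu n}\sum_ll\,\bar p_n(l),
\]
where $l$ runs from $|y-z|+1$ to $y+z-1$ in steps of $2$.

Let $e$ be a fixed unit vector of $\R^3$ and $e'$ a uniform one. Then $|ye+ze'|^2$ is uniform on $[(y-z)^2,(y+z)^2]$. So the index $l_y$ of the sum that is closest to $|ye+ze'|$ equals $l$ with probability $l/(yz)$, and
\[
p^+_n(y,z)=\frac{yz}{\nu n}\,\E\,\bar p_n(l_y),\qquad|l_{y+1}-l_y|\le3 .
\]
The indices $l\ge n^{3/5}-6$ contribute $O(e^{-n^c})$ to the sum. This proves the first assertion for $p^+_n(\cdot,z)$, with $d(y)$ replaced by $y$.

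Since $N\ge n$, the farther end changes this kernel by $O(e^{-n^c})$, so the assertion holds for $p_n$, in either variable by symmetry. Over a time lag $n$ and for $|y-z|\le n$, we have $Q=(1+O(\gamma n))p_n$, and $\gamma n\le1/n$. By \eqref{eq:short}, the remaining pairs have total mass $O(e^{-n^c})$ when summed over either site. The Chapman--Kolmogorov equation and $Q\le1$ extend the assertion to all lags larger than $n$. The last claim follows by iteration.
\end{proof}

\begin{lemma}\label{lem:wall}
For admissible $T$, $V(T,x)\lesssim d(x)^2$.
\end{lemma}

\begin{proof}
By symmetry, let $x\le N$. Let $q(t)$ be the probability that the walk from $(T,x)$ is not absorbed within a time $t\ge1$, and put $\ell=\sqrt t\wedge\gamma^{-1}$. On $(0,\ell)$, the generator of the walk applied to $1-e^{-4y/\ell}$ is at most $-c/\ell^2$. So the walk reaches $\ell$ with probability $O(x/\ell)$, and it leaves $(0,\ell)$ or is absorbed in mean time $O(x\ell)$. Hence $q(t)\lesssim x(\gamma+t^{-1/2})$.

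For $t=T-r\ge2$, the Chapman--Kolmogorov equation at the midpoint and Lemma \ref{lem:Q}(b) give
\[
\sum_zQ(T,x;r,z)^2\lesssim q(t/2)^2\big(t^{-1/2}+r^{-1/2}\big)\lesssim x^2(\gamma^2+t^{-1})\big(t^{-1/2}+r^{-1/2}\big).
\]
The integral over $2\le t\le T\wedge t_*$ is $O(x^2)$, because $T\wedge t_*\lesssim\gamma^{-4}$. The other lags contribute $O(1)$, by \eqref{eq:life}.
\end{proof}

\end{document}
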